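# QED Corrections to the Top-Quark Contribution to $\epsilon_K$: Hadronic Matrix Element and Scheme Independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-loop electroweak correction to the top-quark contribution to $\epsilon_K$ is known only in a scheme-dependent form, because the QED correction to the kaon bag parameter is missing. We calculate this correction at leading order in $1/N_c$. In the chiral limit it obeys a sum rule in the square of the doubly virtual pion transition form factor, which we match to the $\overline{\rm MS}$ scheme at two loops. The scheme dependence cancels, and we estimate that $|\epsilon_K|$ decreases by a further $0.13(5)\%$. For arbitrary $N_c$, we construct factors $\eta_{tt}$ and $\hat B_K$ that are separately scheme and scale independent at order $\alpha$. We also obtain the leading-color part and all quark-loop terms of the three-loop anomalous dimension of order $\alpha\alpha_s^2$.

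## 1 Introduction

Indirect CP violation in kaon mixing, measured by $\epsilon_K$, is among the strongest constraints on the flavor structure of the standard model. Its largest contribution comes from the top quark and is described, in the conventions of Ref. [1], by

$$
\mathcal L=-\frac{G_F^2M_W^2}{4\pi^2}\lambda_t^2\,C^{tt}(\mu)\,Q_{S2}+\text{h.c.},\qquad Q_{S2}=J_\mu J^\mu,\qquad J_\mu=\bar s_L\gamma_\mu d_L, \tag{1}
$$

with $\lambda_t=V_{ts}^*V_{td}$. We define the bag parameter by

$$
\langle K^0|Q_{S2}|\bar K^0\rangle=\tfrac83\,B_K(\mu)\,\langle K^0|J_\mu|0\rangle\langle0|J^\mu|\bar K^0\rangle , \tag{2}
$$

where all matrix elements include QED. The neutral current $J_\mu$ is not renormalized. The decay constant $F_{K^0}$ on the right side is therefore a scheme-independent input parameter, and all scheme dependence resides in $B_K$.

QCD corrections are available at next-to-leading order for the top-quark contribution [2]. They are known one order further for the charm-top contribution [3] and for the conversion of lattice results for $B_K$ [4]. The QCD mixing of the related current-current operators has recently reached four loops [5]. To our knowledge, the mixed QED-QCD running of four-quark operators is known only to two loops (see Ref. [6]).

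Brod, Kvedaraitė and Polonsky [7] calculated the two-loop electroweak corrections to $C^{tt}$, confirming earlier work on $B$ mixing [8], and summed the QED logarithms at next-to-leading-logarithmic (NLL) order. They found that $C^{tt}(2\,\text{GeV})$ is multiplied by $1-\Delta_{tt}$, with $\Delta_{tt}=0.010(4)$. The charm-top sector followed in Ref. [9]. Both results depend on the arbitrary constant $a_{11}$, conventionally set to 4, in the evanescent operator

$$
E=(\bar s_L\gamma_\mu\gamma_\nu\gamma_\rho d_L)(\bar s_L\gamma^\mu\gamma^\nu\gamma^\rho d_L)-(16-a_{11}\epsilon-4\epsilon^2)\,Q_{S2}, \tag{3}
$$

where $d=4-2\epsilon$.

These papers leave two problems open. First, the QED correction to $B_K$ that must cancel $a_{11}$ was not calculated; it was expected to be of order $10^{-4}$. Second, they conclude that the usual scheme-independent $\eta$ factors cannot be extended to order $\alpha$. We solve the first problem at leading order in $1/N_c$ and in the chiral expansion, and the second without either approximation.

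Our separation of hard and soft photons follows the treatment of the $\gamma W$ box in beta decay [10, 11]. The closest earlier work is that of Gorbahn, Moretti and Jäger [12], who carried out this separation for the semileptonic operator at order $\alpha\alpha_s$. Non-factorizable *strong* corrections to $B_K$ have been studied with related large-$N_c$ methods in Refs. [13].

Sec. 2 derives the sum rule for $B_K$, and Sec. 3 presents the three-loop anomalous dimension. Sec. 4 contains the invariant factors and the numerics, and Sec. 5 our conclusions. A one-loop coefficient is calculated in App. A, and the color analysis is given in App. B.

## 2 Calculation of the QED correction to the bag parameter

We use anticommuting $\gamma_5$, work to first order in $\alpha$, and abbreviate

$$
a=\frac{\alpha_s}{4\pi},\qquad a_e=\frac{\alpha}{4\pi},\qquad \kappa=e_d^2a_e,\qquad e_d=-\frac13 .
$$

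The color factors are $C_F=(N_c^2-1)/(2N_c)$ and $T_F=1/2$, and $f$ is the number of active flavors. The anomalous dimension is defined by $dC^{tt}/d\log\mu=\gamma\, C^{tt}$.

### 2.1 Factorization at large $N_c$

At leading order in $1/N_c$, the correlator of $Q_{S2}$ with two kaon sources consists of two quark loops. Each contains one current and one source and is dressed with planar gluons. The single-loop contraction, gluon exchange between the loops, and sea-quark loops are suppressed. This gives $B_K=3/4$.

A photon carries no color and leaves this counting unchanged. If both of its ends lie on the same loop, it corrects one of the current matrix elements in Eq. (2) and cancels in $B_K$. Only the exchange between the two loops remains. We write

$$
B_K(\mu)=\tfrac34\,[1+\delta(\mu)] .
$$

Then $\delta$ is determined by the factorized matrix element of

$$
\Delta Q_{S2}=ie^2\int\frac{d^dq}{(2\pi)^d}\frac{1}{q^2}\,T_{\alpha\mu}(q)\otimes T^{\alpha\mu}(-q),\qquad
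T_{\alpha\mu}(q)=\int d^dx\,e^{iqx}\,\mathrm T\,j_\alpha(x)J_\mu(0). \tag{4}
$$

Here $j_\alpha$ is the electromagnetic current. Since $J_\mu$ is neutral, $q^\alpha T_{\alpha\mu}=0$, and Eq. (4) is gauge independent. It holds for arbitrary quark masses.

At large $Q^2=-q^2$, the operator-product expansion (OPE) reads

$$
T_{\alpha\mu}\to\Big[1-aC_F\Big(\frac{\mu^2}{Q^2}\Big)^{\epsilon}(7+9\epsilon)+\dots\Big]T^{(0)}_{\alpha\mu},\qquad
T^{(0)}_{\alpha\mu}=2ie_d\frac{q^\rho}{q^2}\,\bar s_L\Gamma_{\alpha\rho\mu}d_L , \tag{5}
$$

where $\Gamma_{\alpha\rho\mu}$ is the antisymmetrized product of three Dirac matrices. Terms with a single Dirac matrix are symmetric in $\alpha,\mu$ and odd in $q$. They cancel between the two orderings of the currents, because $s$ and $d$ have the same charge. The one-loop coefficient was obtained in Ref. [12]; a short derivation is given in App. A.

We now split the photon propagator at a scale $\Lambda$ far above the hadronic scale,

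$$
\frac1{q^2}=\frac{1}{q^2-\Lambda^2}+\frac1{q^2}\,\frac{\Lambda^2}{\Lambda^2-q^2}, \tag{6}
$$

and call the two terms hard and soft.

### 2.2 Hard photons

Up to powers of $1/\Lambda$, the hard term follows from the OPE. Inserting Eq. (5) into Eq. (4) and averaging over the direction of $q$ gives $h\,O_3$, where

$$
O_3=(\bar s_L\Gamma_{\alpha\rho\mu}d_L)(\bar s_L\Gamma^{\alpha\rho\mu}d_L),\qquad
h=-\frac{4\kappa}{d}\big[H_1-2aC_F(7+9\epsilon)H_2\big].
$$

The radial integrals are

$$
H_n=\frac{e^{\gamma_E\epsilon}}{\Gamma(2-\epsilon)}\int_0^\infty\frac{dQ^2}{Q^2+\Lambda^2}\Big(\frac{\mu^2}{Q^2}\Big)^{n\epsilon}
=\frac{1+\epsilon}{n\epsilon}+L+\mathcal O(\epsilon),
$$

with $L=\log(\mu^2/\Lambda^2)$. Hence

$$
h=-\kappa\Big[\frac{1-7aC_F}{\epsilon}+L+\frac32-aC_F\Big(14L+\frac{39}2\Big)\Big]. \tag{7}
$$

Two finite effects arise on renormalization. The first comes from the identity

$$
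\gamma_\mu\gamma_\nu\gamma_\rho\otimes\gamma^\mu\gamma^\nu\gamma^\rho=\Gamma_{\mu\nu\rho}\otimes\Gamma^{\mu\nu\rho}+(3d-2)\,\gamma_\mu\otimes\gamma^\mu ,
$$

which implies $O_3=E+[6+(6-a_{11})\epsilon+\mathcal O(\epsilon^2)]\,Q_{S2}$. The $\overline{\rm MS}$ counterterm removes the pole of $h$ times $E+6Q_{S2}$. It leaves the finite term

$$
-\kappa\,(1-7aC_F)(6-a_{11})\,Q_{S2}. \tag{8}
$$

The second concerns the matrix element of $O_3$. The ultraviolet part of the gluon vertex correction is $aC_F(d-2)^2/(4\epsilon)$ for $\gamma_\mu$ and $aC_F(d-6)^2/(4\epsilon)$ for $\Gamma_{\alpha\rho\mu}$. The latter bilinear is thus finite at one loop, but exceeds its four-dimensional reduction by the familiar factor $1+4aC_F$ [14]. In the finite part of Eq. (7) we must therefore set $O_3\to6(1+8aC_F)Q_{S2}$.

Adding Eq. (8), we find

$$
\delta_{\rm hard}=-\kappa\big[6(1-6aC_F)L+z(a)\big], \tag{9}
$$

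$$
z(a)=15-a_{11}-(87-7a_{11})\,C_F\,a+\mathcal O(a^2). \tag{10}
$$

At order $\alpha\alpha_s^0$ no gluons are involved, so Eq. (9) is then an operator relation valid for every $N_c$. For $a_{11}=4$ its constant is the number 11 known from the matching of current-current operators [15]. The same combinations of $a_{11}$ appear in the semileptonic case [12].

### 2.3 Soft photons and the sum rule

The soft term is ultraviolet finite and can be evaluated in four dimensions. We take degenerate light quarks and then let their mass tend to zero.

Consider charge conjugation combined with the interchange $d\leftrightarrow s$. The state $\bar K^0$ and the axial part of $J_\mu$ are even under this symmetry, while $j_\alpha$ and the vector part of $J_\mu$ are odd. Only the vector part can therefore contribute to $\langle0|T_{\alpha\mu}|\bar K^0(p)\rangle$. By parity, this amplitude equals $\varepsilon_{\alpha\mu\rho\sigma}q^\rho p^\sigma$ times a single form factor depending on $q^2$ and $(p-q)^2$.

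The matrix element of $T^{(0)}_{\alpha\mu}$ has the same tensor structure. We may thus define a function $\phi$ by

$$
\langle0|T_{\alpha\mu}(q)|\bar K^0\rangle=\phi(Q^2)\,\langle0|T^{(0)}_{\alpha\mu}(q)|\bar K^0\rangle+\mathcal O(p^2). \tag{11}
$$

By crossing, the same function describes $\langle K^0|T_{\alpha\mu}|0\rangle$. At large $N_c$ the form factor has only massive vector-meson poles, so the expansion in $p$ is also valid at small $q$.

Charge conjugation allows just one $SU(3)$-invariant coupling, $d^{abc}$, of an octet pseudoscalar to two octet vector currents. The same flavor factor occurs on both sides of Eq. (11). Hence $\phi$ is also the ratio of the $\pi^0\gamma^*\gamma^*$ form factor to its tree-level OPE limit:

$$
\phi(Q^2)=\frac{3Q^2}{2F_\pi}\,F_{\pi^0\gamma^*\gamma^*}(-Q^2,-Q^2),\qquad F_\pi\simeq92.3\ \text{MeV}. \tag{12}
$$

At large $Q^2$, $\phi$ tends to the coefficient of the non-singlet axial current in the product of two vector currents. This is the coefficient function of the polarized Bjorken sum rule (see Ref. [16] for this connection). It is known through order $\alpha_s^4$ [17] and begins

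$$
C_{\rm Bj}=1-3C_Fa+C_F\Big(\frac{21}2C_F-23N_c+8T_Ff\Big)a^2+\dots,\qquad a=a(Q). \tag{13}
$$

We insert Eq. (11) into Eq. (4), average over directions, and use $O_3=6Q_{S2}$. This gives

$$
\delta_{\rm soft}=-6\kappa\int_0^\infty\frac{dQ^2}{Q^2}\,\frac{\Lambda^2}{\Lambda^2+Q^2}\,\phi^2(Q^2). \tag{14}
$$

The difference between the weight $\Lambda^2/(\Lambda^2+Q^2)$ and the step function $\theta(\Lambda^2-Q^2)$ is odd in $\log(Q^2/\Lambda^2)$ and decays exponentially in this variable. Up to power corrections, it probes only the running of $C_{\rm Bj}^2$. Replacing the weight by the step function therefore changes only the $\mathcal O(a^2)$ terms of $z$.

Setting $\Lambda=\mu$, we obtain for large $\mu$

$$
\delta(\mu)=-\kappa\Big[6\int_0^{\mu^2}\frac{dQ^2}{Q^2}\,\phi^2+z\big(a(\mu)\big)\Big].
$$

Its derivative gives the order-$\alpha$ anomalous dimension at leading color,

$$
\gamma\big|_{\alpha}=\kappa\Big[12\,C_{\rm Bj}^2+\frac{dz}{d\log\mu}\Big]. \tag{15}
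$$

The $\overline{\rm MS}$ evolution has no power corrections. We can thus start from $\mu\to\infty$ and use Eq. (15) to return to any perturbative scale. The result is the sum rule

$$
\boxed{\;\delta(\mu)=-\frac{\alpha}{36\pi}\Big[6I(\mu)+15-a_{11}-(87-7a_{11})\,C_F\frac{\alpha_s(\mu)}{4\pi}+\mathcal O(\alpha_s^2)\Big]\;} \tag{16}
$$

with

$$
I(\mu)=\int_0^{\mu^2}\frac{dQ^2}{Q^2}\,\phi^2+\int_{\mu^2}^\infty\frac{dQ^2}{Q^2}\,\big(\phi^2-C_{\rm Bj}^2\big). \tag{17}
$$

No hadronic model enters Eq. (16). Since the integrand of Eq. (14) is non-negative, soft photons always reduce $B_K$ in this limit.

## 3 The anomalous dimension at three loops

We expand

$$
\gamma=\gamma^{(0)}a+\gamma^{(1)}a^2+\gamma^{(2)}a^3+a_e\big(\gamma^{(e)}+\gamma^{(se)}a+\gamma^{(sse)}a^2\big)+\dots
$$

Eq. (15) determines $\gamma^{(sse)}$ at leading color. If the operator is normalized such that $z=0$, it also gives the leading-color anomalous dimension through order $\alpha\alpha_s^4$, that is, five loops, in terms of the results of Ref. [17].

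In App. B we go beyond leading color and obtain all three-loop terms that contain a closed quark loop. We use the evanescent operators of Refs. [3, 7] with $a_{11}=4$. The coefficient of $Q_{S2}$ subtracted from the structure with five Dirac matrices is $256-224\epsilon-a_{22}\epsilon^2$, where conventionally $a_{22}=108816/325$. With $\tau=(N_c-1)/(2N_c)$ and $\beta_0=(11N_c-2f)/3$, the result is

$$
\begin{aligned}
\gamma^{(sse)}={}&e_d^2\,C_F\Big(360\,C_F-\frac{358}{3}N_c+\frac{104}{3}T_Ff\Big)
+e_d^2\,\tau\big(324\,T_Ff+2\beta_0a_{22}+X\big)\\
&+(192\zeta_3-132)\,\tau\,T_F\sum_qe_q^2 .
\end{aligned}\tag{18}
$$

We have not determined $X$. It is independent of $f$, of the quark charges and of $a_{22}$, and it grows at most linearly with $N_c$. It drops out at leading color, where

$$
\gamma^{(sse)}\to\tfrac{13}{3}\,e_d^2\,N_c\,(7N_c+2f). \tag{19}
$$

The method can be checked against several direct calculations. At one loop, Eq. (15) gives $\gamma^{(e)}=4/3$, in agreement with Ref. [7].

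At two loops, the QCD result of Ref. [15] can be written as

$$
\gamma^{(1)}=\tau\Big(-21+\frac{57}{N_c}-\frac{19}3N_c+\frac43f\Big)
=-42\tau^2-72\,\tau C_F+\frac{89}3\tau N_c+\frac83\tau T_Ff . \tag{20}
$$

The coefficient $-72$ is predicted by Eq. (15), and the coefficient $8/3$ by its extension in App. B. The color rules of that appendix turn Eq. (20) into $\gamma^{(se)}=-e_d^2(72C_F+156\tau)$. For $N_c=3$ this is $-148/9$, the value found in Ref. [7].

At three loops, we apply Eq. (15) to the semileptonic operator. Only one of its currents feels QCD, so $C_{\rm Bj}^2$ becomes $C_{\rm Bj}$ and the $\mathcal O(a)$ term of $z$ is halved. The factor $e_d^2$ becomes the product of the mean quark and lepton charges, $-1/12$. The coefficient of $a_ea^2$ is then

$$
-33+\frac{10}{9}f+\frac79\,\beta_0\,a_{11}.
$$

This reproduces Eq. (15) of Ref. [12], whose evanescent parameter equals $a_{11}/4$.

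## 4 Discussion of scheme dependence and numerical impact

### 4.1 Invariant factors at order $\alpha$

According to Eq. (9), the matrix element depends on $a_{11}$ through the factor $1+\kappa a_{11}$, for any $N_c$. With $\alpha^{-1}=127.95$ we have $\kappa=6.9\times10^{-5}$. The Wilson coefficients of Refs. [7] and [9] are proportional to $3.90-0.0003\,a_{11}$ and $14.075-0.001\,a_{11}$, respectively. Both have the form $1-\kappa a_{11}$ to the digits given, so the scheme dependence cancels in the product.

We now split this product into two invariant factors, keeping $N_c$ arbitrary. We need a solution $R$ of $d\log R/d\log\mu=\gamma$ that transforms like $C^{tt}$ under a change of scheme. The coupling runs according to

$$
\frac{da}{d\log\mu}=-2a^2(\beta_0+\beta_1a+\beta_{se}a_e+\dots),\qquad\beta_{se}=-2\sum_qe_q^2 .
$$

The part of $d\log R/da$ linear in $a_e$ is thus $a_e[-\gamma^{(e)}/(2\beta_0a^2)+j/a+\mathcal O(1)]$, where

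$$
j=-\frac{\gamma^{(se)}}{2\beta_0}+\frac{\gamma^{(e)}\beta_1+\gamma^{(0)}\beta_{se}}{2\beta_0^2}.
$$

Integration gives

$$
R(\mu)=R_{\rm QCD}(\mu)\Big[1+a_e\Big(\frac{\gamma^{(e)}}{2\beta_0a}+j\log\alpha_s+k\Big)+\mathcal O(\alpha\alpha_s)\Big], \tag{21}
$$

where $R_{\rm QCD}=\alpha_s^{-\gamma^{(0)}/(2\beta_0)}(1+\dots)$ is the usual QCD factor.

The anomalous dimension does not determine the integration constant $k$, and $\gamma^{(se)}$ carries no information on $a_{11}$. This is the obstruction found in Ref. [7]. We fix the constant by requiring that it vanish when the photon propagator is regulated as in the soft term of Eq. (6). This condition makes no reference to evanescent operators. By Eq. (9), it corresponds in the $\overline{\rm MS}$ scheme to

$$
k=e_d^2\,(15-a_{11}). \tag{22}
$$

In the three-flavor theory we then define

$$
\eta_{tt}\,\mathscr S(x_t)=\frac{C^{tt}(\mu)}{R(\mu)},\qquad \hat B_K=R(\mu)\,B_K(\mu), \tag{23}
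$$

where $\mathscr S$ is the Inami-Lim function of Ref. [1].

Both quantities are scale independent by construction. To see that they are scheme independent, note that a change of evanescent operators multiplies $Q_{S2}$ by $(1+z_1a+\dots)(1+\kappa\,\Delta a_{11})$, up to $\mathcal O(\alpha\alpha_s)$, and $C^{tt}$ by the inverse. The first factor is compensated by $R_{\rm QCD}$ as usual, and the second by $k$. All other coefficients in Eq. (21) are unchanged.

Like the normalization of $R_{\rm QCD}$, the choice (22) is a convention that cancels in $\epsilon_K$. Invariant factors for the semileptonic operator were constructed in Ref. [12] using the running of $\alpha$ and the order-$\alpha^2$ anomalous dimension. Neither is needed here.

For $N_c=f=3$ we have $\gamma^{(0)}=4$, $\beta_0=9$, $\beta_1=64$ and $\beta_{se}=-4/3$, so that

$$
\frac{R}{R_{\rm QCD}}=1+\frac{2}{27}\frac{\alpha}{\alpha_s}+\frac{\alpha}{4\pi}\Big(\frac{38}{27}\log\alpha_s+\frac{15-a_{11}}9\Big). \tag{24}
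$$

For $\alpha_s(2\,\text{GeV})=0.30$ and $a_{11}=4$, this equals $1.0016$.

### 4.2 Numerical estimate

In contrast to the preceding results, the numbers below involve an interpolation of the form factor and a judgement of the neglected terms.

The chiral anomaly fixes $\phi\to Q^2/M_0^2$ at small $Q^2$, with $M_0^2=8\pi^2F_\pi^2/3=0.224\,\text{GeV}^2$. We connect this limit to a constant $C$ at large $Q^2$, and freeze $C_{\rm Bj}$ at the same value in Eq. (17):

$$
\phi=\frac{C\,Q^2}{Q^2+CM_0^2},\qquad I(\mu)=C^2\Big[\log\frac{\mu^2}{CM_0^2}-1\Big]. \tag{25}
$$

We vary $C$ between 1 and 0.87, the value of Eq. (13) at 2 GeV. The $1/Q^2$ term of $\phi$ then has a coefficient between $-0.22$ and $-0.17\,\text{GeV}^2$, consistent with the independent higher-twist estimate $-0.18(2)\,\text{GeV}^2$ [18]. The two endpoints give $I=1.88$ and $I=1.53$, and we adopt $I(2\,\text{GeV})=1.7(2)$. Lattice data for the form factor [19] could replace this interpolation, but it is not the dominant uncertainty.

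For $a_{11}=4$, Eq. (16) becomes

$$
\delta(2\,\text{GeV})=-6.9\times10^{-5}\,(10.2+11-1.9)=-1.3(5)\times10^{-3}. \tag{26}
$$

The second term is exact. To the first we assign 50% for $1/N_c$ corrections and 50% for the strange-quark mass, in addition to the error of $I$. The third lies beyond the NLL accuracy of the Wilson coefficient, so we count its full size as an uncertainty. The errors are added in quadrature.

One might expect enhanced $1/N_c$ corrections from the electromagnetic mass shifts of $\pi^\pm$ and $K^\pm$, which are not suppressed by $e_d^2$. At one loop in chiral perturbation theory these cancel in $B_K$. In a non-factorizable diagram, either one meson line joins the two currents, or each current emits a single meson. Charge conservation forces these mesons to be neutral. Charged-meson loops thus affect only the factorized part of Eq. (2).

Applying Eq. (26) as a relative correction to $B_K$, and taking $\Delta_{tt}$ from Ref. [7], we obtain

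$$
\begin{aligned}
\eta_{tt}&=\eta_{tt}^{\rm QCD}\,\big[1-0.010(4)-0.0016\big],\\
\hat B_K&=\hat B_K^{\rm QCD}\,\big[1+0.0003(5)\big].
\end{aligned}\tag{27}
$$

With the convention (22), the QED correction to $\hat B_K$ is compatible with zero. Pure-QCD averages such as that of Ref. [4] can therefore be combined directly with this $\eta_{tt}$.

The factor $1+\delta$ multiplies the charm-top contribution as well. With all other input unchanged, the central value $|\epsilon_K|=2.170\times10^{-3}$ of Ref. [9] becomes $2.167\times10^{-3}$. Isospin breaking in $F_{K^0}$ belongs to the parametric input and is not included in this shift.

## 5 Conclusions

We have derived a sum rule for the QED correction to the kaon bag parameter, valid at leading order in $1/N_c$ and in the chiral limit. It cancels the scheme dependence left in the electroweak corrections of Refs. [7, 9]. The estimated shift of $-0.13(5)\%$ is an order of magnitude larger than anticipated there. It brings the electroweak correction to the top-quark contribution to $-1.1(4)\%$ at fixed $F_{K^0}$. The error of this number comes from higher orders at the weak scale and is not reduced by our calculation.

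We have also shown that $\eta_{tt}$ and $\hat B_K$ admit separately invariant definitions at order $\alpha$. Finally, we have determined the $\mathcal O(\alpha\alpha_s^2)$ anomalous dimension up to a color-suppressed, flavor-independent term. A complete analysis at the next logarithmic order requires this term and the three-loop mixed matching at the weak scale. Replacing our error estimate for $\delta$ by a controlled one requires a lattice calculation of $B_K$ with QED.

## Appendix A: The one-loop OPE coefficient

We set the external quark momenta to zero and use Feynman gauge. Corrections to the external legs and to the local operator are then scaleless. Let $\int_k=-ig_s^2C_F\int d^dk/(2\pi)^d$, with the $\overline{\rm MS}$ scale factor understood, and define $I_n=\int_k (k^2)^{-n}[(k+q)^2]^{-1}$. The massless one-loop formula gives

$$
I_1\equiv B=aC_F\Big(\frac{\mu^2}{Q^2}\Big)^\epsilon\Big(\frac1\epsilon+2+\mathcal O(\epsilon)\Big),\qquad
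I_2=-\frac{d-3}{q^2}B,\qquad I_3=\frac{(d-3)(d-4)}{2q^4}B .
$$

Tensor reduction yields

$$
\begin{aligned}
\int_k\frac{k^\rho}{k^4(k+q)^2}&=\frac{d-4}{2q^2}\,B\,q^\rho,\\
\int_k\frac{k^\rho k^\sigma}{k^4(k+q)^2}&=\frac B4\Big[g^{\rho\sigma}-(d-4)\frac{q^\rho q^\sigma}{q^2}\Big],\\
\int_k\frac{k^\rho k^\sigma}{k^6(k+q)^2}&=\frac B{8q^2}\Big[(2-d)g^{\rho\sigma}+(d-4)(d-6)\frac{q^\rho q^\sigma}{q^2}\Big].
\end{aligned}
$$

We write $\hat k=k^\rho\gamma_\rho$ and keep the totally antisymmetric Dirac structure, for which $\gamma^\lambda\Gamma_{\alpha\rho\mu}\gamma_\lambda=(6-d)\Gamma_{\alpha\rho\mu}$. The diagrams contribute as follows.

| Diagram | Loop numerator | Ratio to tree level |
|---|---|---|
| Self-energy | $\gamma^\lambda(\hat k+\hat q)\gamma_\lambda$ | $-\tfrac12(d-2)B$ |
| Each of two vertices | $\gamma^\lambda(\hat k+\hat q)\gamma_\alpha\hat k\gamma_\lambda$ | $\tfrac12(d-2)(d-3)B$ |
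| Box | $\gamma^\lambda\hat k\gamma_\mu(\hat k+\hat q)\gamma_\alpha\hat k\gamma_\lambda$ | $-\tfrac14(d-2)(d-5)(d-6)B$ |

Their sum is

$$
-\tfrac14(d-2)(d-4)(d-11)\,B=-aC_F\Big(\frac{\mu^2}{Q^2}\Big)^\epsilon\big(7+9\epsilon+\mathcal O(\epsilon^2)\big),
$$

which is the coefficient in Eq. (5).

## Appendix B: Color decomposition at three loops

Extracting QED terms from QCD color factors is a standard technique (see, e.g., Ref. [20]). The three-loop results of Ref. [5] are given for $N_c=3$ and do not suffice by themselves, so we combine them with Eq. (15).

### B.1 General structure

Consider the product of two color-singlet left-handed currents with four distinct flavors, for a gauge group with several factors. Choose the same evanescent coefficients for all color structures. Each renormalized diagram is then its color factor times a function that does not depend on the group.

Give the two incoming quarks equal momenta, do the same for the outgoing quarks, and project on spin zero. For $SU(N_c)$, project also on the symmetric or antisymmetric color state. On these states, $T^a\otimes T^a$ equals $\tau_\pm=(\pm1-1/N_c)/2$.

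By Fermi statistics, the projection selects the flavor-symmetric or flavor-antisymmetric part of the operator. Each part is the only dimension-six operator with its quantum numbers and renormalizes multiplicatively. The symmetric part lies in the same flavor multiplet as $Q_{S2}$. Both anomalous dimensions follow from the logarithmic scale derivative of the projected Green function, so they are given by the same polynomial in the color factors.

Call a diagram connected if it remains so after the two open quark lines are deleted. Commuting two generators that belong to different components joins these components by a structure constant. By induction on the number of components, every color factor is a polynomial in those of connected diagrams.

We include the couplings in these factors and sum over the gauge groups. The connected factors are then:

- **One loop:** the exchange factor $\mathsf t=a\tau+\kappa$ and the single-line factor $\mathsf c=aC_F+\kappa$.
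- **Two loops:** $\mathsf t_A=a^2\tau N_c$ and $\mathsf c_A=a^2C_FN_c$, and the fermion-loop factors $\mathsf t_f=a^2\tau T_Ff+\mathcal O(\alpha^2)$ and $\mathsf c_f=a^2C_FT_Ff+\mathcal O(\alpha^2)$.
- **Three loops:** a connected diagram with both gluons and a photon needs a fermion loop. Furry's theorem and the color trace leave only the two-loop vacuum polarization. Its exchange factor $\mathsf t_F$ contains $a^2a_e\,\tau T_F\sum_qe_q^2$.

Terms without an exchange factor vanish, since the currents are not renormalized. The three-loop terms that contribute at order $\alpha\alpha_s^2$ are therefore

$$
\begin{aligned}
&u_1\mathsf t\mathsf c^2+u_2\mathsf t\mathsf c_A+u_3\mathsf t\mathsf c_f+u_4\mathsf c\mathsf t_f+u_5\mathsf t_F+u_6\mathsf t\mathsf t_f\\
&\qquad+v_1\mathsf t^3+v_2\mathsf t^2\mathsf c+v_3\mathsf t\mathsf t_A+v_4\mathsf c\mathsf t_A ,
\end{aligned}\tag{28}
$$

with group-independent coefficients $u_i$ and $v_i$.

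### B.2 Terms with a single abelian exchange

Let two identical copies of a gauge theory act on one quark line each. Let a $U(1)$ field with its own fermion loops act on both lines. For a single exchange of this field, the factorization of Sec. 2 is exact, and Eq. (15) holds with the dressed photon propagator. For $a_{11}=4$,

$$
\gamma=12\,\mathsf t_{\rm eff}\,C_{\rm Bj}^2+\frac{d}{d\log\mu}\big(11\,\mathsf t-59\,\mathsf t\mathsf c+\text{const}\times\mathsf t_f+\dots\big). \tag{29}
$$

Eq. (13), the massless $\overline{\rm MS}$ vacuum polarization [21], and the beta functions give

$$
\begin{aligned}
C_{\rm Bj}^2&=1-6\mathsf c+30\mathsf c^2-46\mathsf c_A+16\mathsf c_f, &
\frac{d\mathsf c}{d\log\mu}&=-\frac{22}3\mathsf c_A+\frac83\mathsf c_f,\\
\mathsf t_{\rm eff}&=\mathsf t-\frac{20}9\mathsf t_f+\Big(16\zeta_3-\frac{55}3\Big)\mathsf t_F, &
\frac{d\mathsf t}{d\log\mu}&=\frac83\mathsf t_f+8\mathsf t_F .
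\end{aligned}
$$

We have dropped terms with two fermion loops, which do not appear in Eq. (28). The derivative of $\mathsf t_f$ is of this type, so its constant in Eq. (29) is not needed.

The two-loop terms of Eq. (29) are $-72\,\mathsf t\mathsf c+\frac83\mathsf t_f$, in agreement with Eq. (20). At three loops we read off

$$
u_1=360,\quad u_2=-\frac{358}3,\quad u_3=\frac{104}3,\quad u_4=\frac83,\quad u_5=192\zeta_3-132 .
$$

### B.3 The remaining quark-loop term

In pure QCD, the connected three-loop exchange diagrams with one quark loop are corrections to the gluon propagator or to the three-gluon vertex. Their color factors are linear in $\tau_\pm$. The coefficient of $f$ in $\gamma^{(2)}_\pm$ therefore has the form

$$
\tau_\pm T_F\,(u_6\tau_\pm+K), \tag{30}
$$

with the same $K$ in both channels. For $N_c=3$, Eqs. (22) and (23) of Ref. [5] give these coefficients as

$$
-\frac{52891}{675}-\frac{160}3\zeta_3\quad(+),\qquad\qquad-\frac{62686}{675}+\frac{320}3\zeta_3\quad(-).
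$$

That reference uses $a_{22}=5712/25$ for the color structure $T^a\otimes T^a$ and $a_{22}=10032/25$ for $1\otimes1$. We must convert to a common value before applying Eq. (30).

Let $P$ denote color exchange. The one-loop mixing that adds two Dirac matrices to each line acts on color as [5, 7]

$$
1\to-\tfrac16+\tfrac12P,\qquad P\to\tfrac14+\tfrac7{12}P .
$$

Applied twice to the singlet, it gives $\frac5{12}T^a\otimes T^a+\frac29$, with eigenvalues $\tau_\pm^2+\frac34\tau_\pm$. Half of this is the double pole that multiplies the evanescent operator with five Dirac matrices. Relative to $a_{22}=0$, the operators of Ref. [5] are thus rescaled by $1+\frac12w_\pm a^2$, where

$$
w_\pm=\frac5{12}\tau_\pm\cdot\frac{5712}{25}+\frac29\cdot\frac{10032}{25},\qquad w_+=\frac{9068}{75},\qquad w_-=\frac{1928}{75}.
$$

As a check, the common value of $a_{22}$ equivalent to $w_+$ is $\frac{36}{13}w_+=108816/325$, the constant used for $Q_{S2}$ in Ref. [3].

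The rescaling adds $2\beta_0w_\pm$ to $\gamma_\pm^{(2)}$. After it is subtracted, the rational parts of the coefficients of $f$ become $2237/27$ and $-1582/27$. We divide by $\tau_\pm T_F$ and take the difference, using $\tau_+-\tau_-=1$. The $\zeta_3$ terms cancel, and for $a_{22}=0$ we find

$$
u_6=\frac{4474}{9}-\frac{1582}{9}=\frac{964}3 .
$$

For general $a_{22}$, the operator is rescaled by $1+\frac12a_{22}(\mathsf t^2+\frac14\mathsf t_A)$. This adds $2\beta_0a_{22}\,e_d^2\tau$ to $\gamma^{(sse)}$.

Collecting the terms of order $a_ea^2$ in Eq. (28), and using $u_4+u_6=324$, we arrive at Eq. (18). The undetermined remainder is

$$
X=720\,C_F+3v_1\tau+v_2(\tau+2C_F)+(v_3+v_4)N_c ,
$$

with the $v_i$ taken at $a_{22}=0$. It has the properties stated in Sec. 3.
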